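# Identification and Estimation of Contagion Effects under Latent Homophily using Many Small Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether contagion can be separated from latent homophily when the data consist of many networks of fixed size, so that no agent's latent type can be estimated consistently. With at most $q$ types, I show that it can. The mean potential outcome at $e$ treated neighbors is nonparametrically identified from networks of $4q-1+e$ agents, and no treatment or spillover contrast is identified in general from networks of $2q-2$ agents. Beyond overlap, types are only required to differ in their link probabilities. No rank or completeness condition is imposed. The argument uses a product of two codegree determinants whose conditional mean is exactly zero unless two designated agents have the same type. It gives a closed-form estimator that is root-$N$ asymptotically normal in the number of networks, and it also identifies the linear-in-means contagion coefficient. With continuous types and confounders of Hölder exponent $\alpha$, the worst-case diameter of the identified set in an additive model has exact order $m^{-2\alpha}$ in the network size $m$.

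## 1. Introduction

Friends behave alike. They may influence one another, or they may have become friends because they were alike to begin with. Shalizi and Thomas (2011) showed that these two explanations are generically confounded when the relevant traits are unobserved. They also suggested a remedy: a trait that drives friendship leaves traces in the network, and those traces might serve as a control.

Existing justifications of this remedy let the network grow until each agent's trait can be estimated accurately. Many data sets have the opposite shape. They record a large number of classrooms, work teams or lending groups, each with a bounded number of members. Every agent is then misclassified with a probability that does not vanish as more groups are sampled. An estimated trait is a mismeasured control, and adjusting for it leaves a bias.

This paper shows that the bias can be removed exactly, and determines to within a constant factor how large the groups must be. I do not classify agents. I construct a signed function of the links whose conditional mean is zero whenever two designated agents have different types. Weighting by this function has the same effect, in expectation, as matching the two agents on their unobserved type.

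The construction has two ingredients. The first is a counting observation. If there are $q$ types, and agents $0$ and $1$ each complete the same $q-1$ agents to a group in which all types differ, then $0$ and $1$ have the same type. The second is that distinctness of types can be detected by a determinant. Each term of a determinant takes one entry from each row and column. A determinant built from counts of common neighbors therefore never uses a link twice, and its conditional mean can be computed exactly.

There are three main results. First, treatment and spillover effects are identified once the network size is linear in the number of types, and linear size is necessary (Theorems 1–3). Second, these effects can be estimated at the parametric rate without knowing the number of types (Theorem 4). Third, with continuous types, point identification can fail at every network size, and I find the exact worst-case rate at which the identified set shrinks (Theorem 5).

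Section 2 reviews related work. Section 3 presents the model, the identification results and the estimator. Section 4 treats continuous types, and Section 5 concludes. Proofs are in the Appendix.

**Notation.** Write $[q]=\{1,\dots,q\}$. For an ordered group $A$ of agents, $Z_A$ is the vector of their types. For $z\in[q]^q$, $\operatorname{sgn}(z)$ is the sign of $z$ if $z$ is a permutation of $[q]$, and is zero otherwise.

## 2. Literature Review

McFowland and Shalizi (2023) prove that controlling for estimated communities or latent positions gives consistent estimates of a linear contagion coefficient as one network grows. Auerbach (2022) matches agents on a codegree distance and differences out their heterogeneity in a partially linear model. Johnsson and Moon (2021) give a control function estimator of peer effects. All three use large-network asymptotics. Goldsmith-Pinkham and Imbens (2013) and Hsieh and Lee (2016) instead fit parametric joint models of links and outcomes.

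Recent work leaves the small-network case open. Liu (2026) develops a propensity score method for confounded links and notes that, with many small groups, it cannot accommodate latent attributes that affect outcomes. Clark (2026) gives sensitivity bounds for contagion in a fixed network. Negative control methods (Miao, Geng and Tchetgen Tchetgen, 2018; Egami and Tchetgen Tchetgen, 2024) obtain point identification from proxies that satisfy rank or completeness conditions.

A second literature identifies the link model itself from graphs of fixed size. Allman, Matias and Rhodes (2011) treat generic block models, and Jochmans (2024) uses a rank condition. Lovász and Sós (2008) showed that every block model is determined by finitely many subgraph densities. Grzesik, Král' and Pikhurko (2024) proved that graphs on $4q^2-q$ vertices suffice, and that $2q+1$ suffice when the blocks have distinct degrees. These papers have no treatments or outcomes.

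The closest precedents for my statistic are in this second literature. Lovász and Szegedy (2009) show that a model-dependent combination of subgraph counts, called a contractor, can act as the indicator that two vertices have the same type. Grzesik, Král' and Pikhurko construct a model-independent statistic that forces groups of vertices into distinct blocks, using at least $3q^2$ vertices. The statistic below is model-independent and uses $4q-1$ vertices. It does not identify the whole link matrix, and the causal question does not require that.

I also use several known ideas. Moment conditions free of latent heterogeneity are the subject of functional differencing (Bonhomme, 2012; Dhaene and Weidner, 2023). Lindsay (1989) counts mixture components with determinants. Lemma 2 follows the rank-increment argument of Gordon and Schulman (2021). Theorem 3 adapts the classical obstruction for binomial mixtures (Teicher, 1963). Section 4 combines Auerbach's distance with unbiased estimation of approximating polynomials, as in Lepski, Nemirovski and Spokoiny (1999).

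## 3. Model

A network has $m$ agents, labeled $0,\dots,m-1$. Agent $i$ has an unobserved type $Z_i$, a binary treatment $T_i$ and an integrable outcome $Y_i$. Links are recorded in a symmetric binary matrix $D$ with zero diagonal. The exposure and degree of agent $i$ are

$$E_i=\sum_j D_{ij}T_j,\qquad d_i=\sum_j D_{ij}.$$

The researcher observes $N$ independent copies of $(Y,T,D)$, with $m$ fixed.

**Example 1 (Contagion).** Let $T_i$ indicate spontaneous first-wave adoption of a product, and let $Y_i$ indicate adoption in the next period. The type is a taste that affects both adoption and friendship. Contagion is the dependence of the outcome on $E_i$ with the type held fixed.

**Example 2 (Voluntary Treatment).** Let $T_i$ indicate vaccination and $Y_i$ illness. Unobserved caution affects take-up, contacts and health. Both the direct effect of $T_i$ and the protection given by $E_i$ are of interest.

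### 3.1 Identification

**Assumption 1 (Sampling and links).** The pairs $(Z_i,T_i)$ are i.i.d. Given all types and treatments, the links $D_{ij}$, $i<j$, are independent with means $W(Z_i,Z_j)$, where $W$ is symmetric.

Write $\pi(z)=\mathbb P(T_i=1\mid Z_i=z)$. With finitely many types I use subscripts, as in $\pi_a$ and $W_{ab}$.

**Assumption 2 (Finitely many types).** The type takes each value $a\in[q]$ with probability $p_a>0$, where $q\le\bar q$ and only $\bar q$ is known. All $\pi_a$ and $W_{ab}$ lie in $(0,1)$. No two rows of $W$ are equal.

The last condition says that the confounder matters for link formation, since links cannot distinguish two types with equal rows. The matrix $W$ may have rank one, all types may have the same expected degree, and links may be arbitrarily rare. The propensities $\pi_a$ may coincide.

**Assumption 3 (Exposure level $e$).** There are numbers $\mu_a(t,e)$ such that, for every agent $i$ and $t\in\{0,1\}$,

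$$\mathbb E[Y_i\mid Z,T,D]=\mu_{Z_i}(t,e)\quad\text{on the event }\{T_i=t,\ E_i=e\}.$$

The parameter of interest is $\mu(t,e)=\sum_a p_a\mu_a(t,e)$. For its causal meaning, suppose that $Y_i=Y_i(T_i,E_i)$, that agents' potential outcomes and types are identically distributed, and that $Y_i(\cdot,\cdot)$ is independent of $(Z,T,D)$ given $Z_i$. Then Assumption 3 holds at every level and $\mu(t,e)=\mathbb E[Y_i(t,e)]$. Differences in $t$ are direct effects, and differences in $e$ are contagion effects.

I now define the statistic. For disjoint groups $A=(a_1,\dots,a_k)$, $B=(b_1,\dots,b_k)$ and $C$, with $|C|=k-1$, let

$$\Delta(A,B;C)=\det\Big[\,2^{\sum_{c\in C}D_{a_ic}D_{b_jc}}\,\Big]_{i,j=1}^k .\tag{1}$$

The exponent is the number of common neighbors of $a_i$ and $b_j$ in $C$. With a further disjoint group $C'$ of size $k-1$, put

$$c_k=\mathbb E\big[\Delta(A,B;C)\,\Delta(A,B;C')\big].\tag{2}$$

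This moment involves $4k-2$ agents, and it will determine $q$.

Now take $k=q$ and assign roles to $4q-1$ agents:

- the *subjects* $A=(1,\dots,q)$;
- the *double*, agent $0$;
- $q$ *partners* $B$;
- two groups $C$ and $C'$ of $q-1$ *anchors* each.

Let $R$ be the set of remaining agents, and let $A'=(0,2,\dots,q)$. The *twin statistic* is

$$w=\Delta(A,B;C)\,\Delta(A',B;C').\tag{3}$$

For $q=2$, with partners $b,b'$ and anchors $c,c'$, it is

$$w=(D_{1c}-D_{2c})(D_{bc}-D_{b'c})(D_{0c'}-D_{2c'})(D_{bc'}-D_{b'c'}).$$

For a vector of types $x$, define the $q\times q$ matrix

$$G(x)_{ab}=\prod_j\big(1+W_{ax_j}W_{bx_j}\big).$$

Let $\mathcal F$ be the $\sigma$-field generated by all types, all treatments, and all links except those joining $\{0\}\cup A\cup B$ to $C\cup C'$.

**Lemma 1.** *Under Assumptions 1 and 2,*

$$\mathbb E[w\mid\mathcal F]=\mathbf 1\{Z_0=Z_1\}\,\mathbf 1\{Z_A\text{ and }Z_B\text{ are permutations of }[q]\}\,\det G(Z_C)\det G(Z_{C'}).$$

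*Moreover, $\det G(x)\ge0$ for every $x\in[q]^{q-1}$, with strict inequality for some $x$.*

Thus $w$ matches agents $0$ and $1$ exactly, and it does so without favoring any type. Whichever type they share, the subjects contain each type once, so any factor that is symmetric in the subjects does not depend on the shared type. For $q\ge2$, negative values of $w$ are unavoidable, because every graph has positive probability under every assignment of types.

Links also affect outcomes, so the links used in $w$ must not change the exposure of agent $1$. Let $\mathcal E$ be the event that:

1. all agents in $\{0\}\cup B\cup C\cup C'$ are untreated;
2. no two subjects are linked;
3. every subject has exactly $e$ treated neighbors in $R$.

On this event $E_1=e$, whatever the links to the anchors. Define the polynomials

$$Q(s)=\mathbb E\Big[w\mathbf 1_{\mathcal E}\prod_{i=1}^q(s-T_i)\Big],\qquad P_t(s)=\mathbb E\Big[w\mathbf 1_{\mathcal E}\,Y_1\mathbf 1\{T_1=t\}\prod_{i=2}^q(s-T_i)\Big].\tag{4}$$

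Their coefficients are moments of the observed data. Put $\rho=\mathbb P(T_i=0)$ and $S_t=\rho P_t/Q$.

**Theorem 1.** *Suppose Assumptions 1–3 hold and $m\ge4\bar q-1+e$.*

*(i) The number of types is $q=\max\{k\le\bar q:c_k>0\}$.*

*(ii) $Q(0)$ and $Q(1)$ are nonzero, and*

$$\mu(1,e)=S_1(1)-S_1(0),\qquad \mu(0,e)=-S_0'(1).\tag{5}$$

*Hence $\mu(0,e)$ and $\mu(1,e)$ are identified.*

In the potential outcome model, applying the theorem to $\mathbf 1\{Y_i\le y\}$ identifies the distribution of $Y_i(t,e)$, and so its quantiles. Without interference, taking $e=0$ identifies the average treatment effect from $4\bar q-1$ agents.

Applied work often measures exposure by the share of treated neighbors. Links to untreated anchors then affect outcomes, and Assumption 3 can fail for $e\ge1$. It still holds for $e=0$, and this is enough for the linear model. Choose two agents $r,\ell\in R$. Let $\mathcal G$ be the event that $\ell$ is the only treated agent and no subject is linked to $\ell$.

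**Theorem 2.** *Suppose Assumptions 1 and 2 hold, $m\ge4\bar q+1$, and*

$$\mathbb E[Y_i\mid Z,T,D]=\lambda(Z_i)+\tau T_i+\gamma g_i,\qquad g_i=E_i/\max(1,d_i),$$

*for an unknown function $\lambda$. Then $\tau=\mu(1,0)-\mu(0,0)$ is identified by (5), and*

$$\gamma=\frac{\mathbb E\big[w\mathbf 1_{\mathcal G}\,(Y_rD_{r\ell}-Y_1D_{0\ell})\big]}{\mathbb E\big[w\mathbf 1_{\mathcal G}\,g_rD_{r\ell}\big]},\tag{6}$$

*where the denominator is positive.*

Agent $r$ supplies the outcome of an exposed agent. The double is selected by exposure in the same way, and its unexposed twin, agent $1$, supplies the counterfactual. No instrument relevance condition is needed.

The network size in Theorem 1 has the right order.

**Theorem 3.** *Let $m\le2\bar q-2$, and fix any nonzero linear combination of the parameters $\mu(t,e)$. There are two potential outcome models, with binary outcomes and $\bar q$ types, that satisfy Assumptions 1–3 at every level, give the same law of $(Y,T,D)$, and give different values to that combination.*

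Exposure $e$ cannot occur when $m\le e$. The smallest network size $m^*$ that identifies $\mu(t,e)$ throughout the model therefore satisfies

$$\max(2\bar q-1,\ e+1)\ \le\ m^*\ \le\ 4\bar q-1+e .$$

### 3.2 Estimation

The estimator replaces each moment by its average over the $N$ networks. Within a network, each statistic may first be averaged over any fixed collection of role assignments, which leaves its mean unchanged. Let $\hat c_k$ be the sample version of (2), and set

$$\hat q=\max\{k\le\bar q:\hat c_k>N^{-1/4}\}.$$

This is well defined for $N\ge2$, because $\hat c_1=1$. Using $\hat q$ in place of $q$, form the sample version $\hat\theta$ of

$$\theta=\big(\rho,\ Q(0),\ Q(1),\ Q'(1),\ P_1(0),\ P_1(1),\ P_0(1),\ P_0'(1)\big).$$

The estimator of $(\mu(1,e),\mu(0,e))$ is $\Psi(\hat\theta)$, where

$$\Psi(\theta)=\rho\left(\frac{P_1(1)}{Q(1)}-\frac{P_1(0)}{Q(0)},\ \ \frac{P_0(1)Q'(1)-P_0'(1)Q(1)}{Q(1)^2}\right).$$

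Set it to zero if a denominator vanishes. Each role assignment requires two determinants of order $\hat q$. No mixture model is fitted.

### 3.3 Consistency and Asymptotic Normality

Let $h$ be the vector of within-network statistics with mean $\theta$, computed at the true $q$. Let $J$ be the Jacobian of $\Psi$ at $\theta$.

**Theorem 4.** *Under the conditions of Theorem 1, suppose that $\mathbb E Y_i^2<\infty$ for all $i$. As $N\to\infty$, $\mathbb P(\hat q=q)\to1$ and*

$$\sqrt N\big(\Psi(\hat\theta)-\Psi(\theta)\big)\xrightarrow{d}\mathcal N\big(0,\ J\operatorname{Var}(h)J^\top\big).$$

*The plug-in estimator of the variance is consistent. Under the conditions of Theorem 2 and the same moment condition, the corresponding statements hold for the sample version of (6).*

The limit is centered at the true parameter, with no bandwidth or bias correction. The result is pointwise in the model. The variance can be very large when $q$ is large or two rows of $W$ are close, and I make no claim of efficiency.

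## 4. When Types Are Continuous

Now let types take values in any probability space, retain Assumption 1, and consider the additive model

$$\mathbb E[Y_i\mid Z,T,D]=\lambda(Z_i)+\tau T_i+\gamma E_i .\tag{7}$$

Let $\nu_t$ be the law of $Z_i$ given $T_i=t$. The probability that type $z$ links to a treated agent is $\chi(z)=\int W(z,v)\,\nu_1(dv)$. I use the codegree distance of Auerbach (2022), computed through untreated agents:

$$\delta(z,z')^2=\int\Big[\int W(u,v)\big(W(z,v)-W(z',v)\big)\nu_0(dv)\Big]^2\nu_0(du).$$

It takes values in $[0,1]$. Let $H(x)=\mathbb P(\delta(Z_1,Z_2)\le x)$. Fix $\alpha\in(0,1]$, $L>0$, $\eta\in(0,1/4]$ and $K\ge4$.

**Assumption 4.**

(i) The functions $\pi$ and $W$ take values in $[\eta,1-\eta]$.

(ii) Each $f\in\{\lambda,\pi,\chi\}$ satisfies $|f(z)-f(z')|\le L\,\delta(z,z')^\alpha$.

(iii) $H(2x)\le KH(x)$ for all $x>0$.

Part (ii) says that agents who link alike are confounded alike. Part (iii) holds, for some $K$, whenever $H(x)$ has the order of a power of $x$ near zero.

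Let $\mathcal D_m$ be the supremum of $\max(|\tau-\tau'|,|\gamma-\gamma'|)$ over pairs of models that satisfy (7) and Assumptions 1 and 4, and that give the same law of $(Y,T,D)$ on $m$ agents. This is the worst-case diameter of the identified set.

**Theorem 5.** *There are constants $0<C_1\le C_2<\infty$, depending only on $(\alpha,L,\eta,K)$, such that for all $m\ge3$,*

$$C_1m^{-2\alpha}\le\mathcal D_m\le C_2m^{-2\alpha}.$$

The dimension of the latent space enters only through the constant $K$. The upper bound uses an unbiased estimator of a polynomial in $\delta^2$ that concentrates on distances of order $1/m$. The remaining bias is a product of two errors of order $m^{-\alpha}$. The lower bound is attained in the coordinate $\tau$, and I do not claim that the rate is optimal for $\gamma$ separately.

## 5. Conclusion

Contagion can be separated from latent homophily without learning the type of any agent. With at most $q$ types, the network size needed to identify the mean outcome at exposure $e$ has exact order $q+e$, and a closed-form estimator converges at the parametric rate. With continuous types, the worst-case diameter of the identified set in the additive model has exact order $m^{-2\alpha}$.

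The bounds on the identification threshold differ by a factor of two in the coefficient of $q$, and the exact threshold remains open. Efficient estimation is also left open, as is the case in which treatments have already spread over the network before they are observed.

## Appendix

### A.1 Auxiliary lemmas

**Lemma 2.** *Under Assumption 2, every $G(x)$ is positive semidefinite. For each $k\le q$ there is $x\in[q]^{k-1}$ with $\operatorname{rank}G(x)\ge k$.*

*Proof.* For a set $I$ of coordinates of $x$, define $\phi_I\in\mathbb R^q$ by $\phi_I(a)=\prod_{j\in I}W_{ax_j}$. Expanding the product gives $G(x)=\sum_I\phi_I\phi_I^\top$. So $G(x)$ is positive semidefinite, and its rank is the dimension of $V(x)=\operatorname{span}\{\phi_I\}$.

For the empty vector, $V$ consists of the constant functions. Appending a type $c$ to $x$ replaces $V$ by $V+W_{\cdot c}V$, with products taken coordinatewise. If no choice of $c$ enlarges $V$, then $V$ contains every polynomial in the columns of $W$. For $a\ne b$, choose $c(a,b)$ with $W_{a,c(a,b)}\ne W_{b,c(a,b)}$. The polynomial

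$$\prod_{b\ne a}\big(W_{\cdot,c(a,b)}-W_{b,c(a,b)}\big)$$

is nonzero at $a$ and zero elsewhere, so $V=\mathbb R^q$. Thus the dimension can be increased at every step until it reaches $q$. ∎

**Lemma 3.** *Under Assumptions 1 and 2, the conditional mean of $\Delta(A,B;C)$ given $(Z,T)$ is*

$$\det\big[G(Z_C)_{Z_{a_i},Z_{b_j}}\big]_{i,j=1}^k.$$

*Proof.* Links are binary, so

$$\Delta(A,B;C)=\sum_\sigma\operatorname{sgn}(\sigma)\prod_{i=1}^k\prod_{c\in C}\big(1+D_{a_ic}D_{b_{\sigma(i)}c}\big),$$

where $\sigma$ ranges over the permutations of $[k]$. In each summand, every link between $A\cup B$ and $C$ appears exactly once. These links are conditionally independent, so each may be replaced by its mean. ∎

**Proof of Lemma 1.** The two determinants in (3) use disjoint sets of links, and neither uses a link that generates $\mathcal F$. Their conditional means therefore multiply. When $k=q$, the matrix in Lemma 3 is obtained from $G(Z_C)$ by selecting rows according to $Z_A$ and columns according to $Z_B$. Its determinant is $\operatorname{sgn}(Z_A)\operatorname{sgn}(Z_B)\det G(Z_C)$. Hence

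$$\mathbb E[w\mid\mathcal F]=\operatorname{sgn}(Z_A)\operatorname{sgn}(Z_{A'})\operatorname{sgn}(Z_B)^2\det G(Z_C)\det G(Z_{C'}).$$

The vectors $Z_A$ and $Z_{A'}$ agree in their last $q-1$ coordinates. If both are permutations, they are equal and the product of their signs is one. Otherwise the product is zero. The claims about $\det G$ follow from Lemma 2. ∎

### A.2 Proof of Theorem 1

**Step 1 (number of types).** Given $(Z_A,Z_B)$, the two determinants in (2) are independent and have a common mean $M(Z_A,Z_B)$. Thus $c_k=\mathbb E[M(Z_A,Z_B)^2]$.

If $k>q$, two members of $A$ share a type. The matrix in Lemma 3 then has equal rows, and $c_k=0$.

If $k\le q$, Lemma 2 gives an $x$ for which $G(x)$ has a positive principal minor of order $k$. Let $z$ list its indices. The same minor is nonnegative for every other vector of anchor types, and $x$ has positive probability. Hence $M(z,z)>0$, and so $c_k>0$. This proves (i).

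**Step 2 (removing the outcome and the anchor links).** On $\mathcal E$, every treated neighbor of agent $1$ lies in $R$, so $E_1=e$. Conditioning on $(Z,T,D)$ and using Assumption 3 replaces $Y_1$ in (4) by $\mu_{Z_1}(t,e)$. Every factor other than $w$ is then $\mathcal F$-measurable. So $w$ may be replaced by the expression in Lemma 1.

**Step 3 (summing over types).** Write $\pi_a(1)=\pi_a$ and $\pi_a(0)=1-\pi_a$. Let $\beta_b(Z_R,T_R)$ be the conditional probability that an agent of type $b$ outside $R$ has exactly $e$ treated neighbors in $R$.

When $Z_A$ is a permutation, conditions 2 and 3 of $\mathcal E$ have conditional probability

$$\prod_{a<b}(1-W_{ab})\prod_{b=1}^q\beta_b(Z_R,T_R)$$

given $(Z,T)$. This depends neither on the permutation nor on the subjects' treatments.

Fix $Z_0=Z_1=a$. There are $(q-1)!$ permutations $Z_A$ that begin with $a$, each with probability $\prod_bp_b$. The double has type $a$ and is untreated with probability $p_a(1-\pi_a)$. The partners and anchors contribute factors that do not involve $a$. Averaging over the subjects' treatments gives

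$$Q(s)=\kappa\sum_ap_a(1-\pi_a)\prod_b(s-\pi_b)=\kappa\rho\prod_b(s-\pi_b),$$

$$P_t(s)=\kappa\sum_ap_a(1-\pi_a)\,\pi_a(t)\,\mu_a(t,e)\prod_{b\ne a}(s-\pi_b),$$

with the common constant

$$\kappa=(q-1)!\,q!\prod_bp_b^2(1-\pi_b)\cdot\Big(\mathbb E\Big[\det G(Z_C)\prod_{c\in C}(1-T_c)\Big]\Big)^2\cdot\prod_{a<b}(1-W_{ab})\cdot\mathbb E\prod_b\beta_b(Z_R,T_R).$$

The squared factor is positive by Lemma 1. The last factor is also positive. Indeed, $|R|\ge e$, so with positive probability exactly $e$ members of $R$ are treated, and then every $\beta_b$ is positive. Hence $\kappa>0$.

**Step 4 (inversion).** Since $0<\pi_b<1$, neither $Q(0)$ nor $Q(1)$ vanishes. Dividing,

$$S_t(s)=\sum_a\frac{p_a(1-\pi_a)\,\pi_a(t)\,\mu_a(t,e)}{s-\pi_a}.$$

Therefore

$$S_1(1)-S_1(0)=\sum_ap_a\mu_a(1,e)\big(\pi_a+1-\pi_a\big)=\mu(1,e),$$

$$-S_0'(1)=\sum_a\frac{p_a(1-\pi_a)^2\mu_a(0,e)}{(1-\pi_a)^2}=\mu(0,e).\qquad∎$$

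### A.3 Proof of Theorem 2

**Step 1 (direct effect).** If $E_i=0$, then $g_i=0$. So Assumption 3 holds at level zero, with $\mu_a(t,0)=\lambda(a)+\tau t$. Theorem 1 identifies $q$ and $\tau$.

**Step 2 (the heterogeneity cancels).** On $\mathcal G$, the conditional means of $Y_1$ and $Y_r$ given $(Z,T,D)$ are $\lambda(Z_1)$ and $\lambda(Z_r)+\gamma g_r$. The numerator of (6) is therefore $\gamma$ times the denominator, plus

$$\mathbb E\big[w\mathbf 1_{\mathcal G}\{\lambda(Z_r)D_{r\ell}-\lambda(Z_1)D_{0\ell}\}\big].\tag{8}$$

All factors other than $w$ are $\mathcal F$-measurable. Apply Lemma 1, and replace $\lambda(Z_1)$ by $\lambda(Z_0)$.

Given $(Z_0,Z_r,Z_\ell)$, summing over the subjects gives the factor

$$(q-1)!\prod_bp_b(1-\pi_b)(1-W_{bZ_\ell}),$$

which involves neither $Z_0$ nor $Z_r$. The partners, the anchors and the other members of $R$ contribute a constant. Hence, for some function $f$, expression (8) equals

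$$\mathbb E\big[f(Z_\ell)\,T_\ell(1-T_0)(1-T_r)\{\lambda(Z_r)D_{r\ell}-\lambda(Z_0)D_{0\ell}\}\big].$$

Exchanging agents $0$ and $r$ shows that this is zero.

**Step 3 (the denominator).** The share $g_r$ is $\mathcal F$-measurable, because $r\in R$. It is positive on $\mathcal G\cap\{D_{r\ell}=1\}$, and this event has positive probability given any vector of types. By Lemma 1, $\mathbb E[w\mid\mathcal F]$ is nonnegative, and it is positive for some vector of types. So the denominator is positive. ∎

### A.4 Proof of Theorem 3

**Step 1 (two type distributions).** Write $q=\bar q$ and choose $1/4\le f_1<\dots<f_{2q}\le3/4$. Put

$$\omega_j=\prod_{l\ne j}(f_j-f_l)^{-1}.$$

The sum $\sum_j\omega_j\varphi(f_j)$ is the divided difference of $\varphi$ of order $2q-1$. It vanishes for polynomials of degree at most $2q-2$. Partial fractions give

$$\sum_j\frac{\omega_j}{f_j}=-\prod_j\frac1{f_j}\ne0,\qquad\sum_j\frac{\omega_j}{1-f_j}=\prod_j\frac1{1-f_j}\ne0.$$

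The weights alternate in sign and sum to zero. Normalizing their positive and negative parts gives two probability measures with $q$ atoms each. These measures have equal moments up to order $2q-2$. They give different means to $1/f$, and different means to $1/(1-f)$.

**Step 2 (the models).** Draw each agent's type $f$ from one of the two measures. Set $W(f,f')=ff'$ and $\pi(f)=f$. Given the types, let the potential outcomes be Bernoulli variables, independent of each other and of $(T,D)$, with means

$$\mu_f(1,e)=\frac{b_{1e}}{f},\qquad\mu_f(0,e)=\frac{b_{0e}}{1-f}.$$

Choose a pair $(t,e)$ with a nonzero coefficient in the given combination. Set $b_{te}=1/4$ for that pair and set all other $b$'s to zero. Assumptions 1–3 hold in both models, and by Step 1 the combination takes different values in them.

**Step 3 (observational equivalence).** Fix a value of $(Y,T,D)$, which also fixes all exposures. Its probability given the types is a product of one factor for each pair and one for each agent.

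A pair contributes $ff'$ or $1-ff'$. An agent with exposure $e$ contributes one of $b_{1e}$, $f-b_{1e}$, $b_{0e}$ and $1-f-b_{0e}$. The product is a polynomial of degree at most $m$ in each agent's type. Types are independent and $m\le2q-2$, so its expectation is the same in both models. ∎

### A.5 Proof of Theorem 4

Each $\hat c_k$ is an average of bounded i.i.d. variables, so $\hat c_k-c_k=O_p(N^{-1/2})$. By Step 1 of Appendix A.2, $c_k>0$ for $k\le q$ and $c_k=0$ for $k>q$. Hence $\mathbb P(\hat q=q)\to1$.

On the event $\hat q=q$, the vector $\hat\theta$ is the average of $N$ i.i.d. copies of $h$, which has finite variance. Theorem 1 shows that $\Psi$ is continuously differentiable near $\theta$. The central limit theorem and the delta method give the limit law. The law of large numbers and continuity of the Jacobian give consistency of the variance estimator. The same argument applies to (6), whose denominator is positive. ∎

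### A.6 Proof of Theorem 5

Write $\delta=\delta(Z_1,Z_2)$.

**Step 1 (a polynomial kernel).** Let $k$ be the least integer with $4^k\ge8K$, and put $n=1+\lfloor(m-3)/(3k)\rfloor$. Then $n\ge m/(9k)$. Define the Jackson-type kernel $F$ by

$$F(\sin^2\varphi)=\Big(\frac{\sin n\varphi}{n\sin\varphi}\Big)^{2k}.$$

Since $\sin^2n\varphi$ is a polynomial of degree $n$ in $\sin^2\varphi$ with no constant term, $F$ is a polynomial of degree $k(n-1)\le(m-3)/3$. It satisfies

$$0\le F(\delta^2)\le\min\{1,(n\delta)^{-2k}\}.$$

If $\delta\le1/n$, then $\varphi=\arcsin\delta\le\pi/(2n)$, and so $F(\delta^2)\ge(2/\pi)^{2k}$. Here and in Step 4, $\pi$ without an argument is the circle constant. Thus

$$\mathbb EF(\delta^2)\ge(2/\pi)^{2k}H(1/n).$$

This is positive, by Assumption 4(iii) and $H(1)=1$. Splitting the remaining distances into the shells $2^j/n<\delta\le2^{j+1}/n$ gives

$$\mathbb E[F(\delta^2)\delta^{2\alpha}]\le n^{-2\alpha}H(1/n)\Big(1+\sum_{j\ge0}4^{-kj}(4K)^{j+1}\Big)\le(1+8K)\,n^{-2\alpha}H(1/n).$$

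Therefore

$$\frac{\mathbb E[F(\delta^2)\delta^{2\alpha}]}{\mathbb EF(\delta^2)}\le(1+8K)(\pi/2)^{2k}n^{-2\alpha}.\tag{9}$$

**Step 2 (unbiased estimation of the kernel).** In this step and the next, condition on the event that agents $3,\dots,m-1$ are untreated. Their types are then i.i.d. with law $\nu_0$. For three of these agents $u,v,v'$, the statistic

$$D_{uv}D_{uv'}(D_{1v}-D_{2v})(D_{1v'}-D_{2v'})$$

has mean $\delta^2$ given $(Z_1,Z_2)$. Disjoint triples give conditionally independent copies, so a product of $j$ copies has conditional mean $\delta^{2j}$.

There are at least $k(n-1)$ disjoint triples. A linear combination $\hat F$ of such products therefore has conditional mean $F(\delta^2)$. This remains true given all types, treatments and mutual links of agents $0,1,2$.

**Step 3 (upper bound).** Define

$$I_\tau=(T_1-T_2)(1-D_{12})(1-T_0),\qquad I_\gamma=(D_{10}-D_{20})\,T_0(1-T_1)(1-T_2).$$

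When $I_\tau\ne0$, agents $1$ and $2$ are both unexposed and $T_1-T_2=I_\tau$. When $I_\gamma\ne0$, both are untreated and $E_1-E_2=I_\gamma$. For $\xi\in\{\tau,\gamma\}$, equation (7) and Step 2 then give

$$\frac{\mathbb E[\hat FI_\xi(Y_1-Y_2)]}{\mathbb E[\hat FI_\xi^2]}-\xi=\frac{\mathbb E\big[F(\delta^2)\,I_\xi\,\{\lambda(Z_1)-\lambda(Z_2)\}\big]}{\mathbb E[F(\delta^2)I_\xi^2]}.\tag{10}$$

Given $(Z_1,Z_2)$, the mean of $I_\tau$ is $\pi(Z_1)-\pi(Z_2)$ times a factor in $[0,1]$. The mean of $I_\gamma$ is $\chi(Z_1)-\chi(Z_2)$ times such a factor. Both are at most $L\delta^\alpha$ in absolute value.

Two independent Bernoulli variables with means in $[\eta,1-\eta]$ differ with probability at least $\eta$. Hence $\mathbb E[I_\xi^2\mid Z_1,Z_2]\ge\eta^4$. So (10) is at most $L^2\eta^{-4}$ times (9) in absolute value.

The ratio on the left of (10) depends only on the law of the data. Two models with the same law must therefore have parameters within twice this bound. Since $n\ge m/(9k)$, this proves $\mathcal D_m\le C_2m^{-2\alpha}$.

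**Step 4 (two models).** Let types be uniform angles, and set

$$W(z,z')=\tfrac12+\tfrac14\cos(z-z'),\qquad\epsilon=\min\{1/4,\ L/46\}\,m^{-\alpha}.$$

In both models below, outcomes are binary and conditionally independent, with means (7) and $\gamma=0$.

- In the first, $\tau=0$ and $\pi(z)=\lambda(z)=\frac12+\epsilon\cos mz$.
- In the second, $\tau=2\epsilon^2$, $\pi(z)=\frac12$ and $\lambda(z)=\frac12-\epsilon^2$.

Assumption 4(i) holds in both. Since $m\ge3$, the measures $\nu_0$ and $\nu_1$ integrate trigonometric polynomials of degree at most two as the uniform measure does. In both models, therefore, $\chi=1/2$ and

$$\delta(z,z')^2=\frac1{2\pi}\int_0^{2\pi}\Big(\frac{\cos(u-z)-\cos(u-z')}{32}\Big)^2du=\frac{\sin^2((z-z')/2)}{512}.$$

It follows that $H(x)=\frac2\pi\arcsin\min\{1,\sqrt{512}\,x\}$. As $y\le\arcsin y\le\pi y/2$ on $[0,1]$, we get $H(2x)\le\pi H(x)\le KH(x)$, which is part (iii). Also,

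$$|\cos mz-\cos mz'|\le2\min\{1,\ m\sqrt{512}\,\delta(z,z')\}\le46\,m^\alpha\delta(z,z')^\alpha,$$

which gives part (ii).

**Step 5 (lower bound).** Code an agent's treatment and outcome by signs $\sigma,\sigma'\in\{-1,1\}$. In the first model, their probability given the type $z$ is

$$\frac14+\frac{\sigma\sigma'\epsilon^2}{2}+\frac{(\sigma+\sigma')\epsilon}{2}\cos mz+\frac{\sigma\sigma'\epsilon^2}{2}\cos2mz.$$

The probability of any graph given the types is a trigonometric polynomial of degree at most $m-1$ in each type. Integrating out the types one at a time therefore removes the last two terms for every agent.

What remains, $\frac14+\sigma\sigma'\epsilon^2/2$, is the corresponding probability in the second model. The two models thus give the same law of $(Y,T,D)$, and $\mathcal D_m\ge2\epsilon^2$. ∎
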